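\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsfonts, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\tr}{\operatorname{Tr}}

\begin{document}

\title{Dirac Spectral Gap for Random Spin Structures \\ on Arbitrary Hyperbolic Surfaces}
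\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Dirac operator on a closed hyperbolic surface of genus $g$, with a spin structure chosen uniformly at random. We show that on {\it every} such surface the spectral gap is, with high probability, at most of order $(\log g)^2/g$. This bound is optimal up to the power of the logarithm. Optimality follows from a Wegner estimate for Weil--Petersson random surfaces, which we prove on arbitrarily small intervals around zero.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A closed hyperbolic surface of genus $g$ has a single Laplace operator, but it has $4^g$ Dirac operators, one for each spin structure. Their kernels have been studied since Riemann, as spaces of sections of theta characteristics or as spaces of modular forms of weight one. The Riemann--Roch theorem does not determine the dimension of these spaces. The spectral gap of the Dirac operator measures how far the surface is from carrying a form of weight one. It is also the height of the lowest zero, on the critical line, of a twisted Selberg zeta function \cite{Sa}. In this paper we determine, up to logarithms, how large this gap can be for a typical spin structure.

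\medskip

We first fix the notation. All surfaces are closed, connected and oriented, and have curvature $-1$. A spin structure on $X$ is a square root $S$ of the canonical bundle. The powers $S^m$, $m \in \bZ$, inherit a metric and a connection, and we identify $\overline{S}$ with $S^{-1}$. In an oriented orthonormal frame we put $\nabla_\pm = \nabla_{e_1} \mp i \nabla_{e_2}$. These operators map sections of $S^m$ to sections of $S^{m \pm 2}$, they obey the Leibniz rule, and
\begin{equation}\label{eq:comm}
\overline{\nabla_+ \phi} = \nabla_- \overline{\phi}, \qquad \nabla_+^* = - \nabla_-, \qquad \nabla_- \nabla_+ - \nabla_+ \nabla_- = -m \quad \text{on } S^m .
\end{equation}
A section is holomorphic exactly when it is annihilated by $\nabla_-$.

\begin{definition}\label{def}
Let $M$ be the operator $\nabla_-$ from sections of $S$ to sections of $S^{-1}$. The {\it Dirac operator} of $(X,S)$ is
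\[ D = \begin{pmatrix} 0 & M^* \\ M & 0 \end{pmatrix} . \]
Its eigenvalues are $\pm \lambda_j$, where $0 \leq \lambda_1 \leq \lambda_2 \leq \dots$ are the singular values of $M$. We call $\lambda_1$ the {\it spectral gap}, and we write $\cN (\eta)$ for the number of $j$ with $\lambda_j \leq \eta$. By $\P_X$ and $\E_X$ we denote probability and expectation with respect to the uniform measure on the $4^g$ spin structures of $X$.
\end{definition}

By (\ref{eq:comm}), complex conjugation maps $\ker M$ onto $\ker M^*$, so $M$ has index zero. On the eigenspace of $M^* M$ with eigenvalue $\lambda^2 > 0$, the antilinear map $\phi \mapsto \lambda^{-1} \overline{M \phi}$ has square $-1$. Nonzero singular values therefore have even multiplicity. The spin structure is called even or odd according to its parity $e(S) = \dim \ker M \bmod 2$. Thus $\lambda_1 = 0$ if $S$ is odd, and $\lambda_1 = \lambda_2$ if $S$ is even. Spin structures form an affine space over $H^1 (X; \bZ_2)$. Atiyah \cite{At} and Mumford \cite{Mu1} proved that
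\begin{equation}\label{eq:AM}
e(S+a+b) + e(S+a) + e(S+b) + e(S) = a \cdot b \qquad \text{for all } a,b \in H^1 (X;\bZ_2),
\end{equation}
where $a \cdot b$ is the intersection form, and that $2^{g-1} (2^g+1)$ spin structures are even. This is slightly more than one half of them.

\medskip

What is the size of $\lambda_1$ for even $S$, when $g$ is large? A test function supported in a small disc shows that $\lambda_1$ is bounded by a universal constant. Explicit bounds which relate Dirac and Laplace eigenvalues were obtained in \cite{GPSX}. In general the gap need not close: Adve and Giri \cite{AG} constructed a tower of arithmetic spin surfaces with
\begin{equation}\label{eq:AG}
g \to \infty \qquad \text{and} \qquad \lambda_1 \geq c > 0 .
\end{equation}
As they observe, the gap does tend to zero if the surfaces contain larger and larger embedded discs. The radius of such a disc is at most of order $\log g$, so this local mechanism acts only on logarithmic scales.

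\medskip

More is known for random surfaces. Let $\P_g$ and $\E_g$ refer to the normalized Weil--Petersson volume on the moduli space $\cM_g$. Monk and Stan \cite{MoS} proved that, with probability tending to one and for every spin structure,
\begin{equation}\label{eq:MoS}
\frac{\cN (\eta)}{4\pi (g-1)} \to \frac{1}{2\pi} \int_0^\eta \lambda \coth (\pi \lambda) \, d\lambda
\end{equation}
for fixed $\eta > 0$. Their error terms are of size about $(\log g)^{-1/2}$, and they imply $\lambda_1 = O ((\log g)^{-1/2})$. The density in (\ref{eq:MoS}) is positive at the origin. The mean spacing of the eigenvalues near zero is therefore of order $1/g$, far below the scales which are resolved in \cite{MoS}.

\medskip

This leaves open whether (\ref{eq:AG}) can hold for a positive proportion of the spin structures of some sequence of surfaces, and, if it cannot, how fast the gap of a typical spin structure must close. Our main result shows that the choice of the spin structure alone pushes the gap down to the scale $1/g$, up to logarithms. The surface is deterministic and arbitrary. It may be arithmetic, it may have short geodesics, and it need not be an expander. Here and below, $C$ and $c$ are positive universal constants, and $a \lesssim b$ means $a \leq Cb$.

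\begin{theorem}\label{thm:main}
There is a constant $C$ such that, for every closed hyperbolic surface $X$ of genus $g \geq 2$ and every $0 < \eta \leq 1$,
\begin{equation}\label{eq:main}
\P_X \left( \lambda_1 > \eta \right) \leq C \left( \frac{(\log g)^2}{g \eta} \right)^{2/3} .
\end{equation}
\end{theorem}

No lower bound can hold in the same generality. On a hyperelliptic surface only $\binom{2g+1}{g} = o(4^g)$ spin structures have $\lambda_1 > 0$; see \cite{Mu3}. To show that (\ref{eq:main}) is optimal we use random surfaces. Let $\sys (X)$ be the length of the shortest closed geodesic, let $\nu (X)$ be the first nonzero eigenvalue of the Laplace operator $\Delta \geq 0$ on functions, and set
\[ \cG_g = \left\{ X \in \cM_g : \; \nu (X) \geq \frac{1}{4} - \frac{1}{\log g} , \quad \sys (X) \geq \frac{1}{g} \right\} . \]
Mirzakhani \cite[Theorem 4.2]{Mi} proved that, for large $g$ and all $s > 0$,
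\begin{equation}\label{eq:sys}
\P_g \left( \sys (X) \leq s \right) \leq C s^2 .
\end{equation}
Hide, Macera and Thomas \cite[Theorem 1.1]{HMT}, sharpening a theorem of Anantharaman and Monk \cite{AnM}, proved that $\nu (X) \geq 1/4 - O (g^{-c})$ with probability tending to one. Hence
\begin{equation}\label{eq:good}
\lim_{g \to \infty} \P_g (\cG_g) = 1 .
\end{equation}
The next theorem bounds the number of eigenvalues near zero on this set. There is no lower restriction on the size of the interval.

\begin{theorem}\label{thm:weg}
There is a constant $C$ such that, for all sufficiently large $g$ and all $0 < \eta \leq 1$,
\begin{equation}\label{eq:weg}
\E_g \, {\bf 1} (\cG_g) \, \E_X \, \cN (\eta) \left( \cN (\eta) - 1 \right) \leq C \left( g \eta \log g \right)^2 .
\end{equation}
\end{theorem}

Together, the two theorems identify the largest possible size of the typical gap as $g^{-1+o(1)}$.

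\begin{corollary}\label{cor}
Let $\lambda_{\rm med} (X)$ be a median of $\lambda_1$ over the even spin structures of $X$. For all sufficiently large $g$,
\begin{equation}\label{eq:cor1}
\frac{c}{g \log g} \leq \sup_{X \in \cM_g} \lambda_{\rm med} (X) \leq \frac{C (\log g)^2}{g} .
\end{equation}
Moreover, for every sequence $s_g \to \infty$,
\begin{equation}\label{eq:cor2}
\lim_{g \to \infty} \P_g \left( \lambda_1 > \frac{2^{-g}}{s_g \, g \log g} \; \text{ for all even spin structures of } X \right) = 1 .
\end{equation}
\end{corollary}

Eq. (\ref{eq:cor2}) is a quantitative form of the classical fact that a generic curve has no vanishing even theta constant. It uses (\ref{eq:weg}) on exponentially small intervals. We do not prove that the scale $2^{-g}$ is attained. We also do not determine the power of the logarithm in (\ref{eq:cor1}), and we do not expect the exponent $2/3$ in (\ref{eq:main}) to be sharp. The result of \cite{HMT} enters only through (\ref{eq:good}), and is needed for the corollary alone.

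\medskip

We first deduce the corollary from the theorems.

\begin{proof}[Proof of Corollary \ref{cor}]
More than half of the spin structures are even. The upper bound in (\ref{eq:cor1}) thus follows from (\ref{eq:main}), with $\eta$ a large multiple of $(\log g)^2/g$. If $S$ is even and $\lambda_1 \leq \eta$, then $\cN (\eta) \geq 2$. Hence (\ref{eq:weg}) gives
\begin{equation}\label{eq:small}
\E_g \, {\bf 1} (\cG_g) \, \P_X \left( S \text{ is even}, \; \lambda_1 \leq \eta \right) \lesssim (g \eta \log g)^2 .
\end{equation}
Take $\eta = c/(g \log g)$ with $c$ small. By (\ref{eq:good}) and (\ref{eq:small}), the inner probability is less than $1/4$ for some $X$. This proves the lower bound in (\ref{eq:cor1}). Next take $\eta = 2^{-g}/(s_g \, g \log g)$. The inner probability is either zero or at least $4^{-g}$. The set of $X \in \cG_g$ where it is not zero therefore has measure $O (s_g^{-2})$, and (\ref{eq:cor2}) follows.
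\end{proof}

The only source of small eigenvalues in the proof of Theorem \ref{thm:main} is that odd spin structures have zero modes. Comparing a Dirac operator with another one, which has a kernel for topological reasons, is the idea of Vafa and Witten \cite{VW}. In the physics of disordered superconductors, random sign fluxes are likewise known to have a strong effect on the states near zero energy \cite{RL,GRV}. In our setting, cutting off a single zero mode along a curve gives a test function with energy about $g^{-1/2}$. To reach $g^{-1}$ we compare many zero modes with each other. The outcome is the following proposition, which is proved in Section \ref{sec:cube}.

\begin{proposition}\label{prop:cube}
Let $X$ be a closed hyperbolic surface of sufficiently large genus $g$. There are linearly independent classes $a_1, \dots , a_k \in H^1 (X;\bZ_2)$, with $k \geq cg/\log g$ and $a_i \cdot a_j = 0$ for all $i,j$, which have the following property. Let $S$ be a spin structure and let $A$ be a nonempty set of indices such that $e(S+a_i) \neq e(S)$ for all $i \in A$. Then, for $1/g \leq \eta \leq 1$, the proportion of $\omega \in \bZ_2^A$ for which the spin structure $S + \sum_{i \in A} \omega_i a_i$ has $\lambda_1 > \eta$ is at most
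\[ C \left( \frac{\log g}{|A| \, \eta} \right)^{2/3} . \]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After increasing $C$, we may assume that $g$ is large and that $\eta \geq 1/g$. Put $\alpha_i (S) = e (S+a_i) + e(S) \in \bZ_2$ and $A(S) = \{ i : \alpha_i (S) = 1 \}$. By (\ref{eq:AM}),
\[ \alpha_i (S+b) = \alpha_i (S) + a_i \cdot b . \]
The $a_i$ are linearly independent and the intersection form is nondegenerate. Hence $\alpha_1, \dots , \alpha_k$ are independent and uniform under $\P_X$, and Chebyshev's inequality gives $\P_X (|A(S)| < k/4) \leq 4/k$. Since $a_i \cdot a_j = 0$, we also have $A(S+a_j) = A(S)$ for all $j$. The cubes
\[ \Big\{ S + \sum_{i \in A(S)} \omega_i a_i : \; \omega \in \bZ_2^{A(S)} \Big\} \]
therefore form a partition of the set of spin structures. We apply Proposition \ref{prop:cube} to each cube of dimension at least $k/4$, and obtain
\[ \P_X (\lambda_1 > \eta) \lesssim \frac{1}{k} + \left( \frac{\log g}{k \eta} \right)^{2/3} \lesssim \left( \frac{(\log g)^2}{g \eta} \right)^{2/3} . \qedhere \]
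\end{proof}

Theorem \ref{thm:weg} rests on two opposite bounds for the Wronskian of two sections of $S$,
\[ W (\phi , \phi') = \phi \, \nabla_+ \phi' - \phi' \, \nabla_+ \phi . \]
This is a section of $S^4$, that is, a smooth quadratic differential. It describes the response of $M$ to a deformation of the surface. Let $\phi_j$ be an orthonormal basis of $L^2 (S)$ with $M^* M \phi_j = \lambda_j^2 \phi_j$, and write $W_{ij} = W (\phi_i , \phi_j)$. The upper bound is obtained by integrating by parts in the random parameters, as in the estimates of Wegner \cite{We} for the Anderson model and of Erd\H{o}s, Schlein and Yau \cite{ESY} for Wigner matrices.

\begin{proposition}\label{prop:up}
For all sufficiently large $g$ and all $0 < \eta \leq 1$,
\[ \E_g \, \E_X \sum_{i,j \leq \cN (\eta)} \| W_{ij} \|^2 \lesssim g \eta^2 . \]
\end{proposition}

The lower bound is deterministic.

\begin{proposition}\label{prop:low}
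There is a constant $c_* > 0$ with the following property. Let $g$ be sufficiently large, let $X \in \cG_g$, and let $S$ be any spin structure on $X$. If $i \neq j$ and $\lambda_i, \lambda_j \leq c_* / \log g$, then
\[ \| W_{ij} \|^2 \gtrsim \frac{1}{g (\log g)^2} . \]
\end{proposition}

These propositions are proved in Sections \ref{sec:moduli} and \ref{sec:wron}.

\begin{proof}[Proof of Theorem \ref{thm:weg}]
If $\eta \leq c_*/\log g$, Proposition \ref{prop:low} gives
\[ {\bf 1} (\cG_g) \, \cN (\eta) (\cN (\eta) - 1) \lesssim g (\log g)^2 \sum_{i,j \leq \cN (\eta)} \| W_{ij} \|^2 , \]
and (\ref{eq:weg}) follows from Proposition \ref{prop:up}. For larger $\eta$ it is enough to know that $\E_g \E_X \, \cN (2)^2 \lesssim g^2$. This follows from (\ref{eq:sys}) and from (\ref{eq:N2}) below.
\end{proof}

\section{Proof of Proposition \ref{prop:cube}}
\label{sec:cube}

Put $w = 1/100$. By Lemma \ref{lm:curves} below, there are $k \geq cg/\log g$ closed curves $\gamma_i$ of length $O (\log g)$, at mutual distances greater than $10w$, which are independent in $H_1 (X;\bZ_2)$. We let $a_i$ be the Poincar\'e dual of $\gamma_i$. Since the curves are disjoint and $X$ is oriented, $a_i \cdot a_j = 0$ for all $i,j$.

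Fix $S$ and $A$ as in the proposition, and relabel so that $A = \{ 1, \dots , n \}$. For $\omega \in \bZ_2^n$ write $S_\omega = S + \sum \omega_i a_i$, and let $M_\omega$ be the corresponding operator. We call $\omega$ even or odd according to the parity of $S_\omega$. By (\ref{eq:AM}), adding a basis vector $\delta_i$ to $\omega$ always reverses the parity. The set
\[ \cB = \{ \sigma \in \bZ_2^n : \lambda_1 (S_\sigma) > \eta \} \]
consists of even points. We have to bound its proportion $\beta$ among the even points.

\medskip

We begin by placing all the operators in the same space. The class $a_i$ defines a flat real line bundle, whose holonomy along a loop is determined by the intersection number with $\gamma_i$. This bundle is trivial over $X \setminus \gamma_i$, and we fix a flat trivialization there. In this way all the spaces $L^2 (S_\omega)$ are identified with $\cH = L^2 (S)$, and all the spaces $L^2 (S_\omega^{-1})$ with $L^2 (S^{-1})$. If a section $v$ in the domain of $M_\omega$ vanishes near every $\gamma_i$ with $\omega_i \neq \sigma_i$, then it lies in the domain of $M_\sigma$, and $M_\sigma v = M_\omega v$.

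Let $U_i$ be the $2w$-neighborhood of $\gamma_i$. These sets are disjoint. Choose Lipschitz functions $0 \leq \chi_i \leq 1$ which equal one near $\gamma_i$, vanish outside $U_i$, and satisfy $|\nabla \chi_i| \leq 1/w$. With $\chi = \sum_{i=1}^n \chi_i$ we define, for $\sigma \in \cB$, an operator on $\cH$ by
\[ T_\sigma u = \chi u - M_\sigma^{-1} \big( (\nabla_- \chi) u \big) . \]
Since $\| M_\sigma^{-1} \| \leq 1/\eta$, we have
\begin{equation}\label{eq:Tnorm}
\| T_\sigma \| \leq 101/\eta .
\end{equation}
Suppose that $M_\omega u = 0$, and let $J = \{ i : \omega_i \neq \sigma_i \}$. Then $v = (1 - \sum_{i \in J} \chi_i) u$ lies in the domain of $M_\sigma$, and $M_\sigma v = - \sum_{i \in J} (\nabla_- \chi_i) u$. Solving for $v$ we find
\begin{equation}\label{eq:rep}
u = \sum_{i : \, \omega_i \neq \sigma_i} T_\sigma \left( {\bf 1}_{U_i} u \right) .
\end{equation}
Thus a zero mode is recovered from its values near the curves along which the two spin structures differ. These values have few degrees of freedom. By Lemma \ref{lm:rank}, there are subspaces $Z_i \subset \cH$ of dimension at most $r = C (\log g)^2$ such that
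\begin{equation}\label{eq:Z}
\dist \left( {\bf 1}_{U_i} u , Z_i \right) \leq g^{-2} \qquad \text{for all $\omega$ and all $u \in \ker M_\omega$ with } \| u \| = 1 .
\end{equation}
Because $\eta \geq 1/g$ and $g$ is large, (\ref{eq:Tnorm}) gives $g^{-2} \| T_\sigma \| \leq 1/6$.

\medskip

For every odd $\omega$ we fix a unit vector $u_\omega \in \ker M_\omega$, and we set $p_\omega (i) = \| {\bf 1}_{U_i} u_\omega \|^2$. Then
\begin{equation}\label{eq:mass}
\sum_{i=1}^n p_\omega (i) \leq 1 .
\end{equation}
Let $d (\omega)$ be the number of indices $i$ with $\omega + \delta_i \in \cB$. We claim that, for every odd $\omega$,
\begin{equation}\label{eq:claim}
\big( d (\omega) - 2 \big)_+^3 \lesssim \frac{r}{\eta^2} \sum_{i \neq j} p_{\omega + \delta_i + \delta_j} (j) .
\end{equation}

To prove (\ref{eq:claim}) we may assume $d (\omega) \geq 3$. Single out one index $i_0$ with $\omega + \delta_{i_0} \in \cB$, and let $I$ be the set of the other $q = d(\omega) - 1$ indices with this property. For distinct $i,j \in I$ we write
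\[ T = T_{\omega + \delta_{i_0}} , \qquad T_i = T_{\omega + \delta_i} , \qquad u_{ij} = u_{ji} = u_{\omega + \delta_i + \delta_j} , \qquad v_{ij} = {\bf 1}_{U_j} u_{ij} . \]
The odd point $\omega + \delta_i + \delta_j$ differs from $\omega + \delta_i$ in the coordinate $j$, from $\omega + \delta_j$ in the coordinate $i$, and from $\omega + \delta_{i_0}$ in the three coordinates $i,j,i_0$. Hence (\ref{eq:rep}) gives three expressions for the same zero mode:
\begin{equation}\label{eq:three}
u_{ij} = T_i v_{ij} = T_j v_{ji} = T v_{ij} + T v_{ji} + T \big( {\bf 1}_{U_{i_0}} u_{ij} \big) .
\end{equation}
Let $P_i$ be the orthogonal projection onto $T (Z_i + Z_{i_0})$. Its rank is at most $2r$, and it does not depend on $j$. From (\ref{eq:Z}) and the last expression in (\ref{eq:three}),
\[ \dist \left( T v_{ij} , \Ran P_j \right) \leq \frac{1}{6} , \qquad \dist \left( u_{ij} - T v_{ij} , \Ran P_i \right) \leq \frac{1}{3} . \]
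It follows that
\[ \begin{split}
1 = \| u_{ij} \| &\leq \| P_j u_{ij} \| + \dist ( u_{ij} , \Ran P_j ) \\
&\leq \| P_j u_{ij} \| + \| u_{ij} - T v_{ij} \| + \frac{1}{6} \\
&\leq \| P_j u_{ij} \| + \| P_i ( u_{ij} - T v_{ij} ) \| + \frac{1}{2} .
\end{split} \]
Inserting the first two expressions in (\ref{eq:three}), we arrive at
\begin{equation}\label{eq:half}
\frac{1}{2} \leq \| P_j T_j v_{ji} \| + \| P_i (T_i - T) v_{ij} \| .
\end{equation}
By (\ref{eq:Tnorm}), the operators $P_i T_i$ and $P_i (T_i - T)$ have Hilbert--Schmidt norm $O (\sqrt{r}/\eta)$. For fixed $i$, the vectors $v_{ij}$ have disjoint supports, so they are orthogonal. For any Hilbert--Schmidt operator $Q$, the Schwarz inequality then gives
\[ \sum_j \| Q v_{ij} \| \leq \| Q \|_{\rm HS} \Big( \sum_j \| v_{ij} \|^2 \Big)^{1/2} . \]
We sum (\ref{eq:half}) over all ordered pairs of distinct indices in $I$, exchanging the names of $i$ and $j$ in the first term. This yields
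\[ q (q-1) \lesssim \frac{\sqrt{r}}{\eta} \sum_{i} \Big( \sum_{j} \| v_{ij} \|^2 \Big)^{1/2} \leq \frac{\sqrt{rq}}{\eta} \Big( \sum_{i \neq j} \| v_{ij} \|^2 \Big)^{1/2} . \]
Since $\| v_{ij} \|^2 = p_{\omega + \delta_i + \delta_j} (j)$, squaring proves (\ref{eq:claim}).

\medskip

It remains to average (\ref{eq:claim}) over the odd points. For fixed $i \neq j$, the map $\omega \mapsto \omega + \delta_i + \delta_j$ permutes them. By (\ref{eq:mass}), the sum in (\ref{eq:claim}) therefore has average at most $n$. The average of $d (\omega)$ is $n \beta$. Jensen's inequality gives $(n \beta - 2)_+^3 \lesssim rn/\eta^2$, and so
\[ \beta \lesssim \frac{1}{n} + \left( \frac{r}{n^2 \eta^2} \right)^{1/3} \lesssim \left( \frac{\log g}{n \eta} \right)^{2/3} . \]
This proves Proposition \ref{prop:cube}.
\qed

\medskip

We now prove the two lemmas used above. Homologically independent loops of logarithmic length are constructed in \cite{BPS}. We need loops which are also far from each other, and we find them by the greedy argument of Erd\H{o}s and P\'osa \cite{EP}.

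\begin{lemma}\label{lm:curves}
If $g$ is sufficiently large, $X$ contains $k \geq cg/\log g$ closed piecewise geodesic curves $\gamma_1, \dots , \gamma_k$ such that
\begin{itemize}
\item[1)] each $\gamma_i$ has length at most $C \log g$, and the injectivity radius exceeds $10w$ at each of its points;
\item[2)] $\dist (\gamma_i , \gamma_j) > 10 w$ for $i \neq j$;
\item[3)] the classes of the $\gamma_i$ in $H_1 (X;\bZ_2)$ are linearly independent.
\end{itemize}
\end{lemma}

\begin{proof}
All homology groups have coefficients in $\bZ_2$. Let $Y = \{ x : \inj (x) \geq 1/2 \}$. By the collar theorem \cite[Chapter 4]{Bu}, $X \setminus Y$ is a union of disjoint annuli around simple closed geodesics. The image of $H_1 (Y)$ in $H_1 (X)$ consists of the classes which have zero intersection with all these geodesics. The geodesics span an isotropic subspace, so this image has dimension at least $g$.

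Take a maximal $w$-separated subset of $Y$, and join two of its points by a geodesic segment whenever their distance is at most $3w$. We regard the result as an abstract graph mapped to $X$. By comparison of areas it has bounded degree and at most $C_1 g$ edges, for a universal integer $C_1$. Every loop in $Y$ is homotopic in $X$ to a closed path of the graph: subdivide the loop into arcs of length at most $w$, and move each endpoint to a nearest vertex. We can therefore choose a subgraph $\Gamma$, consisting of a spanning forest and $g$ further edges, for which $H_1 (\Gamma) \to H_1 (X)$ is injective.

Every subgraph of $\Gamma$ whose first Betti number is at least $g/2$ contains a cycle with $O (\log g)$ edges. To see this, repeatedly delete vertices of degree at most one, and paths of $8 C_1$ edges whose interior vertices have degree two. The first operation preserves the Betti number. The second lowers it by at most one, and occurs at most $g/8$ times. So the remaining graph is not empty. Each of its components is either a cycle with at most $8C_1$ edges, or is obtained from a multigraph of minimal degree at least three by dividing each edge into at most $8 C_1$ parts. Such a multigraph has a cycle of length $O (\log g)$, because its balls grow exponentially as long as they contain no cycle.

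Now choose a cycle of $\Gamma$ with $O (\log g)$ edges, and delete all edges whose distance from it in $X$ is at most $10 w$. Only $O (\log g)$ edges are deleted, again by comparison of areas. We repeat this step as long as the Betti number is at least $g/2$, hence at least $cg/\log g$ times. The chosen cycles satisfy 1) and 2). They have no common edges, so they are independent in $H_1 (\Gamma)$, and 3) follows.
\end{proof}

\begin{lemma}\label{lm:rank}
There are subspaces $Z_i \subset \cH$ of dimension at most $C (\log g)^2$ for which (\ref{eq:Z}) holds.
\end{lemma}

\begin{proof}
Divide $U_i$ into $O (\log g)$ measurable pieces, each contained in a ball $B (x,3w)$ with $x \in \gamma_i$. The ball $B (x,10w)$ is embedded and meets no other curve. The space of holomorphic sections of $S_\omega$ over this ball, viewed inside $\cH$, thus depends only on $\omega_i$.

In the disc model centered at $x$, such a section is a series in the monomials $z^m \sqrt{dz}$, $m \geq 0$. These are orthogonal on every ball centered at $x$. The $L^2$ norm of the $m$-th monomial on $B (x,3w)$ is at most $C 2^{-m}$ times its norm on $B (x,10w)$. Hence, if $u \in \ker M_\omega$ and $\| u \| = 1$, the first $O (\log g)$ terms approximate $u$ in $L^2 (B (x,3w))$ with error at most $g^{-3}$. Let $Z_i$ be spanned by the restrictions of these monomials to the corresponding pieces, for both values of $\omega_i$. The total error is $O (g^{-3} \log g)$, which is less than $g^{-2}$.
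\end{proof}

\section{Expectations over the moduli space $\cM_g$}
\label{sec:moduli}

In this section we prove Proposition \ref{prop:up}. We apply the Weil--Petersson Laplacian to a regularization of $\log \det M^* M$, and use that the result integrates to zero up to a vanishing boundary term. The second variation of such determinants is the subject of the curvature formulas of Quillen \cite{Q} and of Zograf and Takhtajan \cite{ZT}. The positive term that we keep is the one which makes $\log \det (M^* M + \eta^2)$ subharmonic in a holomorphic family, as in the theory of the Brown measure \cite{Br}.

We use the notation
\[ \Theta = 1 + \frac{1}{\sys (X)} , \qquad x_j = \lambda_j^2 , \qquad \sigma_{ij} = \frac{1}{4} \| \Pi W_{ij} \|^2 , \]
where $\Pi$ is the orthogonal projection onto the holomorphic sections of $S^4$. Let $q_1, \dots , q_{3g-3}$ be an orthonormal basis of $\Ran \Pi$. The harmonic Beltrami differentials $\mu_a = \overline{q_a}$ form an orthonormal basis of the tangent space at $X$ for the Weil--Petersson metric, in a suitable normalization. This metric is K\"ahler \cite{Ah}. Consequently, if $t \mapsto X_{t \mu}$ is the holomorphic curve in Teichm\"uller space defined by the Beltrami differential $t\mu$, then
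\[ \cL F (X) = \sum_a \partial_t \partial_{\bar t} F (X_{t \mu_a}) \big|_{t=0} \]
is a constant multiple of the Weil--Petersson Laplacian of $F$.

\begin{proof}[Proof of Proposition \ref{prop:up}]
Fix a smooth function $0 \leq \kappa \leq 1$ which equals one on $(-\infty,2]$ and vanishes on $[4,\infty)$. We define
\[ f (x) = - \int_x^\infty \frac{\kappa (y)}{y + \eta^2} \, dy , \qquad h (x) = x f' (x) = \frac{x \, \kappa (x)}{x + \eta^2} , \qquad F (X,S) = \tr f (M^* M) . \]
Write $h [x,y] = (h(x) - h(y))/(x-y)$, with $h [x,x] = h' (x)$. Summing Lemma \ref{lm:var} over the basis $\mu_a$, and using $\sum_a |\mu_a|^2 \lesssim \Theta$ from Lemma \ref{lm:local}, we obtain
\begin{equation}\label{eq:LF}
\cL F = \sum_{i,j} h [x_i , x_j] \, \sigma_{ij} + O \big( \Theta \, \cN (2) \big) , \qquad |\nabla F| \lesssim \eta^{-1} \, \Theta^{1/2} \, \cN (2) .
\end{equation}
For the error term we used that $0 \leq h \leq 1$ and that $(\Delta + 2)^{-1}$ has norm $1/2$ on $L^\infty$. For the gradient we used $\lambda_j |f' (x_j)| \leq 1/\eta$ and the bound
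\begin{equation}\label{eq:row}
\sum_i \sigma_{ij} = \sum_a \| \mu_a \nabla_+ \phi_j \|^2 \lesssim \Theta \, \| \nabla_+ \phi_j \|^2 = \Theta \, (x_j + 1) ,
\end{equation}
which follows from (\ref{eq:Aij}) below, Parseval's identity and (\ref{eq:comm}).

If $x,y \leq 2$, then
\[ h [x,y] = \frac{\eta^2}{(x + \eta^2)(y + \eta^2)} \geq 0 , \]
and this is at least $1/(4\eta^2)$ when $x,y \leq \eta^2$. If $\max (x,y) > 2$, then $|h [x,y]| \lesssim 1$ uniformly in $\eta$, because $h$ is bounded and $h'$ is bounded on $[1,\infty)$. Finally, $h [x,y] = 0$ if $x,y \geq 4$. With (\ref{eq:row}) and $\sigma_{ij} = \sigma_{ji}$, we conclude that
\begin{equation}\label{eq:sub}
\frac{1}{4 \eta^2} \sum_{i,j \leq \cN (\eta)} \sigma_{ij} \leq \cL F + C \, \Theta \, \cN (2) .
\end{equation}

Next we integrate (\ref{eq:sub}). The average $\E_X F$ is a smooth function on the orbifold $\cM_g$. Let $\zeta$ be a smooth nondecreasing function which vanishes on $[0,1]$ and equals one on $[2,\infty)$. For small $s > 0$, put $\zeta_s (X) = \zeta (\sys (X)/s)$. This function has compact support \cite{Mu2}. Along the curve $X_{t\mu}$, the logarithm of the length of any closed geodesic changes by at most $|t| \, \| \mu \|_\infty + O (|t|^2)$; see (\ref{eq:metric}) below. Since $\| \mu \|_\infty \lesssim \Theta^{1/2} \| \mu \|$, the function $\zeta_s$ is Lipschitz, and $|\nabla \zeta_s| \lesssim \Theta^{1/2} \, {\bf 1} (s \leq \sys \leq 2s)$. We integrate by parts and use (\ref{eq:LF}), (\ref{eq:N2}) and (\ref{eq:sys}):
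\[ \left| \E_g \, \zeta_s \, \cL \, \E_X F \right| \lesssim \E_g \, |\nabla \zeta_s| \, \E_X |\nabla F| \lesssim \frac{g \log (1/s)}{\eta \, s} \; \P_g (\sys \leq 2s) \lesssim \frac{g \, s \log (1/s)}{\eta} . \]
For fixed $g$ and $\eta$, this tends to zero as $s \to 0$. By (\ref{eq:N2}) and (\ref{eq:sys}), we also have
\begin{equation}\label{eq:ThetaN}
\E_g \, \E_X \, \Theta \, \cN (2) \lesssim g \, \E_g \, \Theta (1 + \log \Theta) \lesssim g .
\end{equation}
Multiplying (\ref{eq:sub}) by $\zeta_s$, taking expectations and letting $s \to 0$, we find by monotone convergence
\begin{equation}\label{eq:sigma}
\E_g \, \E_X \sum_{i,j \leq \cN (\eta)} \| \Pi W_{ij} \|^2 \lesssim g \eta^2 .
\end{equation}

It remains to remove the projection. If $W$ is a smooth section of $S^4$, then $W - \Pi W = \nabla_+ v$ for a section $v$ of $S^2$. By (\ref{eq:comm}), $\| \nabla_+ v \|^2 \geq 2 \| v \|^2$ and $\| \nabla_+ v \|^2 = - \langle \nabla_- W , v \rangle$. Hence
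\begin{equation}\label{eq:proj}
\| W \|^2 \leq \| \Pi W \|^2 + \frac{1}{2} \| \nabla_- W \|^2 .
\end{equation}
Since $\nabla_- \nabla_+ \phi_j = - (x_j + 1) \phi_j$, we have
\[ \nabla_- W_{ij} = (\nabla_- \phi_i) (\nabla_+ \phi_j) - (\nabla_- \phi_j) (\nabla_+ \phi_i) + (x_i - x_j) \, \phi_i \phi_j . \]
In each term we sum over one index with the pointwise bound (\ref{eq:local}), and then integrate. Because $\| \nabla_- \phi_i \| \leq \eta$ and $|x_i - x_j| \leq \eta^2$, this gives
\[ \sum_{i,j \leq \cN (\eta)} \| \nabla_- W_{ij} \|^2 \lesssim \eta^2 \, \Theta \, \cN (2) . \]
The proposition now follows from (\ref{eq:ThetaN}), (\ref{eq:sigma}) and (\ref{eq:proj}).
\end{proof}

The next lemma contains the variational formulas. The expansion (\ref{eq:metric}) of the hyperbolic metric is due to Ahlfors \cite{Ah} and Wolpert \cite{Wo}; we derive it again to fix the normalization.

\begin{lemma}\label{lm:var}
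Let $f$, $h$ and $F$ be as above. Then $F$ is smooth on Teichm\"uller space. Let $\psi_j$ be an orthonormal basis of $L^2 (S^{-1})$ with $M \phi_j = \lambda_j \psi_j$. Let $\mu = \overline{q}$, where $q$ is a holomorphic section of $S^4$, and put $b = (\Delta + 2)^{-1} |\mu|^2 - |\mu|^2$. Along the curve $X_{t\mu}$ we have, at $t=0$,
\[ \begin{split}
\partial_t F &= - \sum_j \lambda_j f' (x_j) \, \langle \mu \nabla_+ \phi_j , \psi_j \rangle , \\
\partial_t \partial_{\bar t} F &= \frac{1}{4} \sum_{i,j} h [x_i , x_j] \, |\langle W_{ij} , q \rangle|^2 - \sum_j h (x_j) \int_X b \left( |\phi_j|^2 + |\psi_j|^2 \right) .
\end{split} \]
\end{lemma}

\begin{proof}
Let $\theta = e^1 + i e^2$ be a local coframe, and let $\alpha$ be its real connection form, so that $d \theta = i \alpha \wedge \theta$. The conformal structure of $X_{t\mu}$ is that of the metric $|\theta_t|^2$, where $\theta_t = \theta + t \mu \overline{\theta}$. Since $\nabla_+ \mu = 0$,
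\[ d \theta_t = i \alpha \wedge \theta_t + \frac{t}{2} (\nabla_+ \mu) \, \theta \wedge \overline{\theta} = i \alpha \wedge \theta_t . \]
Thus $\theta \mapsto \theta_t$ identifies the coframe bundles of the two metrics together with their connections, and hence it identifies the bundles $S^m$. The area form of $|\theta_t|^2$ is $J = 1 - |t \mu|^2$ times the original one. Its curvature is therefore $-1/J$. Computing the frame dual to $\theta_t$, we see that its operator $\nabla_-$ is $J^{-1} (\nabla_- - t \mu \nabla_+)$.

The hyperbolic metric of $X_{t\mu}$ is $e^{2u} |\theta_t|^2$, where $\Delta_t u + e^{2u} = 1/J$ and $\Delta_t \geq 0$ is the Laplacian of $|\theta_t|^2$. Since $\Delta + 2$ is invertible, the implicit function theorem shows that $u$ is smooth in $t$, and that the hyperbolic metric has the form
\begin{equation}\label{eq:metric}
e^{2u} \, |\theta + t \mu \overline{\theta}|^2 , \qquad u = |t|^2 (\Delta + 2)^{-1} |\mu|^2 + O (|t|^3) .
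\end{equation}
Multiplying a metric by $e^{2u}$ replaces its Dirac operator $D$ by $e^{-3u/2} D e^{u/2}$; see \cite{Hi}. Multiplication by $e^u J^{1/2}$ maps the new $L^2$ spaces unitarily onto the original ones. The operator $M$ of $X_{t\mu}$ is thus unitarily equivalent to
\[ M_t = (e^u J)^{-1/2} (\nabla_- - t \mu \nabla_+) (e^u J)^{-1/2} = M + t V - \frac{|t|^2}{2} (bM + Mb) + O (|t|^3) , \]
with $V = - \mu \nabla_+$. The operators $M_t^* M_t$ form a smooth family of self-adjoint elliptic operators, and only finitely many of their eigenvalues meet the support of $f$. The same holds with $\sum_a t_a \mu_a$ in place of $t \mu$, which gives a chart of Teichm\"uller space. Hence $F$ is smooth, and its derivatives are given by ordinary perturbation theory. With $V_{ij} = \langle V \phi_j , \psi_i \rangle$, we find $\partial_t F = \sum_j f' (x_j) \lambda_j V_{jj}$ and
\[ \partial_t \partial_{\bar t} F = \sum_{i,j} \big( f' (x_j) + x_i \, f' [x_i , x_j] \big) |V_{ij}|^2 - \sum_j x_j f' (x_j) \int_X b \left( |\phi_j|^2 + |\psi_j|^2 \right) . \]
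The coefficient of $|V_{ij}|^2$ equals $h [x_i , x_j]$.

By (\ref{eq:comm}), $\overline{\phi_i}$ is an eigenvector of $M M^*$ with eigenvalue $x_i$. The double sum does not depend on the orthonormal bases chosen within the eigenspaces, so we may replace $\psi_i$ by $\overline{\phi_i}$ in it. Finally $\int \mu \nabla_+ (\phi_i \phi_j) = 0$, because $\nabla_+ \mu = 0$. Therefore
\begin{equation}\label{eq:Aij}
\langle \mu \nabla_+ \phi_j , \overline{\phi_i} \rangle = \int_X \mu \, \phi_i \nabla_+ \phi_j = \frac{1}{2} \langle W_{ij} , q \rangle ,
\end{equation}
and the lemma follows.
\end{proof}

\begin{lemma}\label{lm:local}
For every $X$ and $S$, we have pointwise on $X$
\begin{equation}\label{eq:local}
\sum_a |q_a|^2 + \sum_{j \leq \cN (2)} \left( |\phi_j|^2 + |\nabla_+ \phi_j|^2 \right) \lesssim 1 + \frac{1}{\inj} \lesssim \Theta .
\end{equation}
Moreover,
\begin{equation}\label{eq:N2}
\cN (2) \lesssim g \, (1 + \log \Theta) .
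\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde x$ be a lift of $x \in X$ to the hyperbolic plane. By the Margulis lemma, the deck transformations which move $\tilde x$ by less than a small universal constant lie in a cyclic group. If this group is not trivial, let $\ell$ be the translation length of its generator and $y$ the distance of $\tilde x$ from the axis. The $m$-th power of the generator moves $\tilde x$ by a distance $d_m$ with $\sinh (d_m/2) = \cosh y \, \sinh (|m| \ell/2) \geq |m| \sinh (d_1/2)$. So there are $O (1 + 1/\inj (x))$ such transformations. Covering the ball of radius two around $\tilde x$ by a bounded number of small balls, we conclude that the unit ball around $\tilde x$ covers $X$ with multiplicity $O (1 + 1/\inj (x))$.

Let $\phi$ be a linear combination of the $\phi_j$ with $\lambda_j \leq 2$. Then $\| (M^* M)^m \phi \| \leq 4^m \| \phi \|$, and elliptic estimates on the unit ball give
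\[ |\phi (x)|^2 + |\nabla_+ \phi (x)|^2 \lesssim (1 + 1/\inj (x)) \, \| \phi \|^2 . \]
In the same way, $|q (x)|^2 \lesssim (1 + 1/\inj (x)) \| q \|^2$ for holomorphic $q$. Taking suprema over unit vectors proves (\ref{eq:local}).

To obtain (\ref{eq:N2}) we integrate (\ref{eq:local}). The set where $\inj \geq 1/2$ contributes $O(g)$. Its complement consists of at most $3g-3$ annuli. In the annulus around a geodesic of length $\ell < 1$, at distance $y$ from the geodesic, we have $\inj \gtrsim \ell \cosh y$, and the area element is $\ell \cosh y \, dy$. The contribution of this annulus is thus bounded by a multiple of its width, which is $O (1 + \log (1/\ell))$.
\end{proof}

\section{Wronskians of almost holomorphic spinors}
\label{sec:wron}

In this section we prove Proposition \ref{prop:low}. As in the inequality of Yang and Yau \cite{YY}, we test the Laplace gap on the quotient of two sections. If the Wronskian is small, the quotient is almost constant, and some linear combination of the sections is small on a large part of $X$. Lemma \ref{lm:flat} excludes this.

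Throughout the section $L = \log g$, the genus is large, and $X \in \cG_g$. In particular $\nu (X) \geq 1/5$. Integrals and norms now refer to the normalized area measure $\rho$, which has total mass one.

\begin{lemma}\label{lm:flat}
For every $\eps \in (0,1)$ there are constants $K \geq 1$ and $c_0 > 0$ such that the following holds for all sufficiently large $g$. Let $\phi$ be a smooth section of $S$ with
\begin{equation}\label{eq:hyp}
\| \phi \| = 1 , \qquad \| \nabla_- \phi \| \leq \frac{c_0}{L} , \qquad \sup |\phi|^2 \leq g^3 .
\end{equation}
Then there are a number $a \in [1/(KL) , 2]$ and a Lipschitz function $0 \leq \chi \leq 1$ such that
\[ \rho (\chi \neq 1) \leq \eps , \qquad \| \nabla \chi \|^2 \leq \eps , \qquad \text{and} \qquad \frac{a}{K} \leq |\phi|^2 \leq K a \quad \text{on the support of } \chi . \]
\end{lemma}

We postpone the proof of the lemma, and first show how it implies the proposition.

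\begin{proof}[Proof of Proposition \ref{prop:low}]
Fix $\eps = 10^{-3}$, and let $c_* \leq c_0$. Rescale the two eigensections to have norm one with respect to $\rho$, and call them $\varphi_1$ and $\varphi_2$. Put $W = W (\varphi_1 , \varphi_2)$. Since $X$ has area $4 \pi (g-1)$, the claim becomes
\begin{equation}\label{eq:goal}
\| W \|^2 \gtrsim L^{-2} .
\end{equation}
By (\ref{eq:local}) and $\sys (X) \geq 1/g$, every unit vector in the span of $\varphi_1 , \varphi_2$ satisfies (\ref{eq:hyp}). Let $a_1, \chi_1$ and $a_2, \chi_2$ be given by Lemma \ref{lm:flat} for $\varphi_1$ and $\varphi_2$. Set $\chi = \chi_1 \chi_2$ and $U = \{ \chi = 1 \}$. Then $\| \nabla \chi \|^2 \leq 4 \eps$ and $\rho (U) \geq 1 - 2\eps$.

The function $\xi = \varphi_1 / \varphi_2$ is smooth near the support of $\chi$. On this support $|\xi|^2 \leq 2 K^3 L$, and
\[ \nabla_+ \xi = - \frac{W}{\varphi_2^2} , \qquad \nabla_- \xi = \frac{\nabla_- \varphi_1 - \xi \, \nabla_- \varphi_2}{\varphi_2} . \]
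Since $2 |\nabla \xi|^2 = |\nabla_+ \xi|^2 + |\nabla_- \xi|^2$, it follows that
\begin{equation}\label{eq:Dup}
\| \chi \nabla \xi \|^2 \lesssim \frac{\| W \|^2}{a_2^2} + \frac{c_*^2}{a_2 L} .
\end{equation}
We claim that
\begin{equation}\label{eq:Dlow}
\| \chi \nabla \xi \|^2 > \eps \, \delta^2 , \qquad \text{where} \quad \delta^2 = \frac{1}{4 K^3 a_2 L} .
\end{equation}
For $c_*$ small enough, (\ref{eq:Dup}) and (\ref{eq:Dlow}) give $\| W \|^2 \gtrsim a_2 / L$, and (\ref{eq:goal}) follows.

Suppose that (\ref{eq:Dlow}) fails. Choose $z \in \bC$ whose real and imaginary parts are medians on $U$ of the real and imaginary parts of $\xi$. Let $y$ be one of the four functions $\pm {\rm Re} \, (\xi - z)$, $\pm {\rm Im} \, (\xi - z)$, and consider the Lipschitz function
\[ v = \chi \, \min (1 , y_+ / \delta) . \]
It satisfies $\| \nabla v \|^2 \leq 8 \eps + 2 \eps = 10 \eps$ and $\rho (v = 0) \geq \rho (U)/2 \geq 1/4$. The variance of $v$ is at least $\rho (v=0) \, \rho (v=1)$. By the Poincar\'e inequality it is at most $50 \eps$. Hence $\rho (v=1) \leq 200 \eps$. Using all four choices of $y$, we see that $\chi = 1$ and $|\xi - z|^2 \leq 2 \delta^2$ outside a set of measure $802 \eps$. At these points
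\[ |\varphi_1 - z \varphi_2|^2 \leq 2 \delta^2 K a_2 = \frac{1}{2 K^2 L} . \]
On the other hand, Lemma \ref{lm:flat} applies to $(\varphi_1 - z \varphi_2)/\sqrt{1 + |z|^2}$. It shows that $|\varphi_1 - z \varphi_2|^2 \geq 1/(K^2 L)$ outside a set of measure $\eps$. Since $803 \eps < 1$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:flat}]
Fix an integer $n$ with $100 \cdot 2^{-n} \leq \eps$, and put
\[ K_0 = 2^{2^{n+2}} , \qquad \tau = \frac{16^{-n} e^{-40}}{2 K_0 L} , \qquad R = |\phi|^2 + \tau . \]
For $0 < p \leq 1$ write $[R]_p = (\int R^p)^{1/p}$. This is nondecreasing in $p$, and $[R]_1 \leq 2$. For $f = R^{p/2}$ and $\bar f = \int f$ we have $\| f \|^2 = [R]_p^p$ and $\bar f^{\, 2} = [R]_{p/2}^p$. We will pass from $p$ to $p/2$, in the manner of Moser's iteration, by combining the Poincar\'e inequality
\begin{equation}\label{eq:poin}
\frac{1}{4} \left( 1 - \frac{4}{L} \right) \left( \| f \|^2 - \bar f^{\, 2} \right) \leq \| \nabla f \|^2
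\end{equation}
with the bound from Lemma \ref{lm:kato} below,
\begin{equation}\label{eq:kato2}
\| \nabla f \| \leq \frac{\sqrt{p}}{2} \left( \| f \| + 2 \, \tau^{(p-1)/2} \, \frac{c_0}{L} \right) .
\end{equation}

We start with $p = p_0 = 1 - 10/L$. Since $R \leq g^4$, we have $\| f \|^2 \geq g^{-40/L} \int R \geq e^{-40}$. Also $\tau^{(p_0 - 1)/2} \leq 2$ for large $g$. If $c_0$ is small enough, (\ref{eq:kato2}) therefore gives $\| \nabla f \|^2 \leq \frac{1}{4} (1 - 9/L) \| f \|^2$. By (\ref{eq:poin}), $\bar f^{\, 2} \geq 5 \| f \|^2 / L$. For large $g$ it follows that
\begin{equation}\label{eq:start}
[R]_{p_0/2} \geq \left( \frac{5 e^{-40}}{L} \right)^{1/p_0} \geq \frac{e^{-40}}{L} .
\end{equation}

Next let $p \leq 1/2$. Since $\| f \| \geq \tau^{p/2}$, the second term in the bracket of (\ref{eq:kato2}) is at most $2 c_0 \tau^{-1/2} L^{-1} \| f \|$, and $\tau^{-1/2} L^{-1} \to 0$. For large $g$ we obtain
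\begin{equation}\label{eq:smallp}
\| \nabla f \|^2 \leq \frac{3p}{10} \| f \|^2 , \qquad \| f \|^2 - \bar f^{\, 2} \leq \frac{3p}{2} \| f \|^2 , \qquad \| f \|^2 \leq 4 \bar f^{\, 2} .
\end{equation}
In particular $[R]_{p/2} \geq (1 - 3p/2)^{1/p} \, [R]_p \geq [R]_p / 16$.

We now take $p = 2^{-n} p_0$ and $a = [R]_{p/2}$. Starting from (\ref{eq:start}) and applying the last inequality $n$ times, we get $16^{-n} e^{-40}/L \leq a \leq 2$. By (\ref{eq:smallp}), the function $v = f / \bar f = (R/a)^{p/2}$ satisfies $\| v - 1 \|^2 \leq 6p$ and $\| \nabla v \|^2 \leq 2p$. Define
\[ \chi = \min \big( 1 , \, (2 - 4 |v-1|)_+ \big) . \]
Then $\rho (\chi \neq 1) \leq 96 p \leq \eps$ and $\| \nabla \chi \|^2 \leq 32 p \leq \eps$. On the support of $\chi$ we have $1/2 \leq v \leq 3/2$. Since $2/p \leq 2^{n+2}$, this implies $a/K_0 \leq R \leq K_0 a$. Finally $\tau \leq a/(2K_0)$, so that $a/(2K_0) \leq |\phi|^2 \leq K_0 a$ there. The lemma holds with $K = \max (2 K_0 , 16^n e^{40})$.
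\end{proof}

The last lemma is an integrated form of the refined Kato inequality for harmonic spinors (see \cite{CGH}), with an error term. For $p=1$ its constant matches the threshold $1/4$ of the Laplace spectrum, which explains the definition of $\cG_g$.

\begin{lemma}\label{lm:kato}
Let $\phi$ be a smooth section of $S$, let $\tau > 0$ and $0 < p \leq 1$. Then $f = (|\phi|^2 + \tau)^{p/2}$ satisfies
\[ \| \nabla f \| \leq \frac{\sqrt{p}}{2} \left( \| f \| + 2 \, \tau^{(p-1)/2} \, \| \nabla_- \phi \| \right) . \]
\end{lemma}

\begin{proof}
Put $R = |\phi|^2 + \tau$, $\alpha = \overline{\phi} \, \nabla_+ \phi$, $\beta = \phi \, \overline{\nabla_- \phi}$ and $E = \tau^{(p-1)/2} \| \nabla_- \phi \|$. Then $\nabla_+ R = \alpha + \beta$, and (\ref{eq:comm}) gives
\[ \nabla_- \alpha - \nabla_+ \overline{\beta} = |\nabla_+ \phi|^2 - |\nabla_- \phi|^2 - |\phi|^2 . \]
We multiply by $R^{p-1}$ and integrate by parts. The mixed terms cancel, and we find
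\[ \int R^{p-1} \left( |\nabla_+ \phi|^2 - |\nabla_- \phi|^2 - |\phi|^2 \right) = (1-p) \int R^{p-2} \left( |\alpha|^2 - |\beta|^2 \right) . \]
Since $|\alpha|^2 \leq R \, |\nabla_+ \phi|^2$ and $|\beta|^2 \leq R \, |\nabla_- \phi|^2$, we obtain
\[ p \int R^{p-2} |\alpha|^2 \leq \| f \|^2 + E^2 , \qquad \int R^{p-2} |\beta|^2 \leq E^2 . \]
The claim follows from $|\nabla f| = \frac{p}{2} R^{p/2 - 1} |\alpha + \beta|$ and the triangle inequality.
\end{proof}

\end{document}
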